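\documentclass[12pt, a4paper, twoside,leqno]{amsart}
\usepackage[centering, totalwidth = 405pt, totalheight = 600pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, microtype}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ob}{ob}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Cat}{\text-\cat{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\newcommand{\st}{\rightharpoonup}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
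\newcommand{\WW}{{\mathbb W}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Exs}[subsection]{Examples}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\leftmargini=2.5em
\title[Restriction categories over a monoidal base]{Restriction categories as categories\\enriched in a monoidal category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Garner identified restriction categories with the categories enriched in a certain weak double category. We show that a monoidal category suffices: the $2$-category of restriction categories is $2$-equivalent to $\V\Cat$ for a locally finitely presentable monoidal category $\V$ which is closed on one side. Join restriction categories likewise have a monoidal base. In neither case can the base be braided, or closed on the other side. By contrast, range restriction categories, with total natural transformations as $2$-cells, admit no base at all, even among virtual double categories.
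\end{abstract}

\maketitle

\section{Introduction}
A \emph{restriction category}~\cite{CL} is a category of abstract partial maps, in which the domain of definition of each $f \colon A \to B$ is recorded by an idempotent $\bar f \colon A \to A$. Cockett and Garner proved in~\cite[Theorem~6.4]{CG} that the $2$-category $\cat{rCat}$ of restriction categories is $2$-equivalent to a $2$-category of enriched categories. Their base is a weak double category $\mathbb R$ with one object for every meet-semilattice. The objects of $\mathbb R$ are used to label each object $A$ of a restriction category by its semilattice $\O(A)$ of restriction idempotents, and the vertical arrows are used to let functors change these labels.

In this article, we show that neither device is needed. We construct a \emph{monoidal} category $\V$ and a $2$-equivalence
\[
\cat{rCat} \simeq \V\Cat\ ,
\]
where the categories, functors and natural transformations on the right are the classical ones of~\cite[\S1.2]{Kelly}. Thus the base may be taken to have a single object and a single vertical arrow. The idea is to store $\O(A)$ in each of the hom-objects with source $A$. An object of $\V$ is a semilattice together with a presheaf on it, and the tensor product $Y \otimes X$ retains the semilattice of $X$ even when the presheaves are empty. The axioms for an enriched category then force all the hom-objects with a given source to carry the same semilattice. The price is that $\V$ is not symmetric, and is closed on one side only; we prove that this price must be paid by every monoidal base.

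Our construction has several precedents. The objects of $\V$ are presheaves presented by extent and restriction, as in Fourman and Scott~\cite{FS}; semigroup theorists call them \emph{supported actions}~\cite{Lawson,Tesolin}. Our tensor product is a version with relations of Fuller's semidirect product~\cite{Fuller}, which is the structure $(Y,M) \otimes (X,L) = (Y \times X, M \times X + L)$ on pairs of sets, and our internal hom has the same shape as his. Among later work on the subject, Garner~\cite{Garner} describes Boolean restriction monoids by means of a Boolean algebra and a monoid acting on each other; Lanfranchi and Lemay~\cite{LL} give further $2$-categories equivalent to $\cat{rCat}$, which are not presented as enrichments; and Garner and Lemay~\cite{GL} exhibit cartesian differential categories as categories enriched in a skew monoidal category. We know of no earlier monoidal base for restriction categories, nor of one which is a bicategory.

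The paper is arranged as follows. In Section~\ref{sec:supp} we recall restriction categories and introduce the category $\V$; in Section~\ref{sec:mon} we construct its monoidal structure; and in Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}. In Section~\ref{sec:join} we obtain a monoidal base for join restriction categories, with any regular bound on the size of the joins, which strengthens~\cite[Theorem~7.13]{CG}. In Section~\ref{sec:opt} we show that these bases cannot be made braided or biclosed. Finally, in Section~\ref{sec:range}, we show that the $2$-category of range restriction categories is not $2$-equivalent to $\WW\Cat$ for any virtual double category $\WW$. It follows that~\cite[Theorem~8.6]{CG} needs a correction to its $2$-cells.

References to~\cite{CG} follow its 2012 arXiv version. Restriction categories and enriched categories are taken to be small, while bases may be large.

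\section{Restriction categories and supported sets}\label{sec:supp}
A \emph{restriction category} is a category $\C$ with an endomorphism $\bar f$ of the domain of each map $f$, such that, whenever the composites make sense,
\[
\text{(R1) } f \bar f = f\ , \quad
\text{(R2) } \bar f \bar g = \bar g \bar f\ , \quad
\text{(R3) } \overline{g \bar f} = \bar g \bar f\ , \quad
\text{(R4) } \bar g f = f \overline{gf}\ .
\]
A map $f$ is \emph{total} if $\bar f = 1$. The $1$-cells of $\cat{rCat}$ are the functors preserving $\overline{(\thg)}$, and the $2$-cells are the natural transformations with total components. From~\cite[Lemma~2.1]{CL} we shall need that $\overline{gf} = \overline{\bar g f}$, and that the maps $\bar f \colon A \to A$, called \emph{restriction idempotents}, are their own restrictions and form a meet-semilattice $\O(A)$ under composition. All our meet-semilattices have a top element $1$, and we write their meets multiplicatively.

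A \emph{supported set} $X$ consists of a meet-semilattice $\O(X)$, whose elements we call \emph{opens}; a set of \emph{sections}, on which the monoid $\O(X)$ acts on the right; and a function $d$ from sections to opens, the \emph{support}, such that
\[
x \cdot dx = x \qquad \text{and} \qquad d(x \cdot e) = dx \cdot e
\]
for all sections $x$ and opens $e$. By an \emph{element} of $X$ we mean either an open or a section. If we put $de = e$ for opens, the displayed equations hold for all elements.

A \emph{stable map} $f \colon X \st Z$ is a function sending opens to opens and sections to sections, such that
\[
f(w \cdot e) = f(w) \cdot f(e) \qquad \text{and} \qquad d(f(w)) = f(dw)
\]
for all elements $w$ and opens $e$. It is a \emph{morphism}, written $f \colon X \to Z$, if also $f(1) = 1$. We write $\V$ for the category of supported sets and morphisms. This is a two-sorted finitary variety of algebras. In particular it is locally finitely presentable, and its objects may be specified by generators and relations.

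\begin{Exs}\label{exs}\hfill
\begin{enumerate}[(i)]
\item For objects $A,B$ of a restriction category $\C$, there is a supported set $\Lambda\C(A,B)$ with opens $\O(A)$ and sections $\C(A,B)$. The action is composition, and $df = \bar f$.
\item The supported set $I$ has one open $1$ and one section $\ast$. Evaluation at $\ast$ is a bijection from the stable maps $I \st Z$ to the sections of $Z$. Under it, the morphisms correspond to the sections of support $1$.
\item For an open $p$ of $Z$, the elements of support $\leqslant p$ form a supported set $Z|p$, with top open $p$. Since $f(w) = f(w) \cdot f(1)$, the stable maps $f \colon X \st Z$ with $f(1) = p$ are precisely the morphisms $X \to Z|p$.
\item Given $Y$ and $Z$, we define $[Y,Z]$ to have as opens the opens of $Z$, and as sections the stable maps $Y \st Z$, with
\[
(f \cdot p)(w) = f(w) \cdot p \qquad \text{and} \qquad df = f(1)\ .
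\]
Here $f \cdot p$ is stable because $p$ is idempotent, and the two axioms hold because $f(w) \cdot f(1) = f(w)$ and $(f \cdot p)(1) = f(1) \cdot p$. Composition with morphisms makes $[\thg,\thg]$ into a functor $\V^{\mathrm{op}} \times \V \to \V$. By (ii), we have natural isomorphisms $[I,Z] \cong Z$ and $\V(I,[Y,Z]) \cong \V(Y,Z)$.
\end{enumerate}
\end{Exs}

\section{The monoidal structure}\label{sec:mon}
A stable map $X \st [Y,Z]$ amounts to giving an open $b(e)$ of $Z$ for each open $e$ of $X$, and an element $b(w,x)$ of $Z$, of the same sort as $w$, for each element $w$ of $Y$ and section $x$ of $X$, subject to:
\begin{enumerate}[(B1)]
\item $b(e \cdot e') = b(e) \cdot b(e')$;
\item each $b(\thg,x)$ is a stable map $Y \st Z$;
\item $b(w, x \cdot e) = b(w,x) \cdot b(e)$ and $b(1,x) = b(dx)$.
\end{enumerate}
We call such data a \emph{bimap} $(Y,X) \st Z$, and call it \emph{total} if $b(1) = 1$.

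These conditions are equations. We may therefore define $Y \otimes X$ to be the supported set with generators $\gen e$ and $w \otimes x$, for $e$, $w$ and $x$ as above, and with the relations which say that $b(e) = \gen e$ and $b(w,x) = w \otimes x$ define a total bimap. Then
\begin{equation}\label{eq:adj}
\V(Y \otimes X, Z) \cong \V(X,[Y,Z])
\end{equation}
naturally in all variables, where $g \otimes f$ is defined for morphisms $f$ and $g$ by $\gen e \mapsto \gen{fe}$ and $w \otimes x \mapsto gw \otimes fx$. The key to associativity is that this universal property extends from morphisms to stable maps.

\begin{Lemma}\label{lem:curry}
Restriction to the generators is a bijection from stable maps $Y \otimes X \st Z$ to bimaps $(Y,X) \st Z$. Together with the identity on opens, it yields an isomorphism $[Y \otimes X, Z] \cong [X,[Y,Z]]$, natural in $Z$.
\end{Lemma}
\begin{proof}
A bimap with $b(1) = p$ takes its values in $Z|p$, by (B1) and (B3), and so is the same thing as a total bimap into $Z|p$. These correspond to the morphisms $Y \otimes X \to Z|p$, and so to the stable maps $h \colon Y \otimes X \st Z$ with $h(1) = p$. Letting $p$ vary gives the bijection, and shows that it preserves supports. It preserves the action, because on both sides an open $p$ acts by multiplying all values by $p$. It clearly commutes with postcomposition.
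\end{proof}

\begin{Prop}\label{prop:mon}
$(\V,\otimes,I)$ is a monoidal category, in which each functor $Y \otimes (\thg)$ has the right adjoint $[Y,\thg]$.
\end{Prop}
\begin{proof}
By~\eqref{eq:adj} and Lemma~\ref{lem:curry} we have bijections, natural in $W$,
\begin{align*}
\V(Z \otimes (Y \otimes X), W) &\cong \V(Y \otimes X,[Z,W]) \cong \V(X,[Y,[Z,W]])\\
&\cong \V(X,[Z \otimes Y,W]) \cong \V((Z \otimes Y) \otimes X, W)\ .
\end{align*}
They induce an isomorphism $a \colon (Z \otimes Y) \otimes X \to Z \otimes (Y \otimes X)$. Following the identity through the bijections, we find that
\begin{equation}\label{eq:assoc}
a\gen e = \gen{\gen e}\ , \qquad a(\gen m \otimes x) = \gen{m \otimes x}\ , \qquad a((w \otimes y) \otimes x) = w \otimes (y \otimes x)\ ,
\end{equation}
where $e$ and $m$ are opens of $X$ and $Y$, where $x$ and $y$ are sections of $X$ and $Y$, and where $w$ is an element of $Z$. A morphism $h$ out of $(Z \otimes Y) \otimes X$ is determined by its values on these three kinds of element, as we see by applying Lemma~\ref{lem:curry} to each stable map $h(\thg \otimes x)$. Hence $a$ is natural.

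In the same way, a morphism out of $((W \otimes Z) \otimes Y) \otimes X$ is determined by its values on the elements on the left below, where $n$ and $z$ are an open and a section of $Z$, and $w$ is now an element of $W$. By~\eqref{eq:assoc}, both paths around the pentagon act as indicated:
\begin{align*}
\gen e &\mapsto \gen{\gen{\gen e}} \\
\gen m \otimes x &\mapsto \gen{\gen{m \otimes x}}\\
(\gen n \otimes y) \otimes x &\mapsto \gen{n \otimes (y \otimes x)} \\
((w \otimes z) \otimes y) \otimes x &\mapsto w \otimes (z \otimes (y \otimes x))\ .
\end{align*}
Thus the pentagon commutes.

Next, Examples~\ref{exs}(iv) gives $\V(I \otimes X,Z) \cong \V(X,[I,Z]) \cong \V(X,Z)$ and $\V(Y \otimes I,Z) \cong \V(I,[Y,Z]) \cong \V(Y,Z)$. We obtain natural isomorphisms $\lambda \colon I \otimes X \to X$ and $\rho \colon Y \otimes I \to Y$ with
\[
\lambda\gen e = e\ , \qquad \lambda(\ast \otimes x) = x\ , \qquad \rho(w \otimes \ast) = w\ .
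\]
As these are isomorphisms, a stable map out of $I \otimes X$ is determined by its values on the $\gen e$ and the $\ast \otimes x$, and one out of $Y \otimes I$ by its values on the $w \otimes \ast$. So the triangle axiom need only be checked on the elements $\gen e$ and $(w \otimes \ast) \otimes x$ of $(Y \otimes I) \otimes X$. Both $\rho \otimes 1$ and $(1 \otimes \lambda)a$ send these to $\gen e$ and $w \otimes x$ respectively. The adjointness is~\eqref{eq:adj}.
\end{proof}

\begin{Rk}
The initial object $0$ of $\V$ has one open and no sections. The product $0 \otimes X$ also has no sections, but its semilattice of opens is $\O(X)$. Thus $(\thg) \otimes X$ does not in general preserve the initial object. This is what allows opens to pass between the hom-objects $\Lambda\C(A,B)$ and $\Lambda\C(A,C)$ when there is no map between $B$ and $C$.
\end{Rk}

\section{Restriction categories as enriched categories}\label{sec:main}
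We first spell out what it is to give a $\V$-category $\A$. It has supported sets $\A(A,B)$, and sections $1_A$ of $\A(A,A)$ of support $1$. Its composition $\mu \colon \A(B,C) \otimes \A(A,B) \to \A(A,C)$ is given by a total bimap, whose two parts we write as
\[
t_{BC}(e) = \mu\gen e \qquad \text{and} \qquad w \circ f = \mu(w \otimes f)\ .
\]
So $t_{BC}$ is a semilattice homomorphism $\O(\A(A,B)) \to \O(\A(A,C))$; we suppress $A$ from the notation. Evaluating on the determining elements found in the proof of Proposition~\ref{prop:mon}, we see that the unit axioms are equivalent to
\begin{equation}\label{eq:U}
t_{BB} = \id\ , \qquad 1_B \circ f = f\ , \qquad w \circ 1_A = w\ ,
\end{equation}
and the associativity axiom to
\begin{equation}\label{eq:A}
t_{BD} = t_{CD}t_{BC}\ , \quad t_{CD}(m) \circ f = t_{CD}(m \circ f)\ , \quad (w \circ g) \circ f = w \circ (g \circ f)\ .
\end{equation}
Here $f$ and $g$ range over sections, $m$ over opens, and $w$ over all elements of the appropriate hom-objects.

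\begin{Prop}\label{prop:Lambda}
If $\C$ is a restriction category, then the supported sets $\Lambda\C(A,B)$ are the hom-objects of a $\V$-category $\Lambda\C$, with the identities of $\C$ and with
\[
t_{BC} = \id\ , \qquad m \circ f = \overline{mf}\ , \qquad g \circ f = gf
\]
for opens $m$ and sections $f,g$.
\end{Prop}
\begin{proof}
(B1) and totality are trivial. (B2) consists of the equations
\[
\overline{mm'f} = \overline{mf}\,\overline{m'f}\ , \qquad (gm)f = (gf)\overline{mf}\ , \qquad \overline{gf} = \overline{\bar g f}\ .
\]
The second is (R4), the first follows from (R4) and (R3), and the third was recalled above. (B3) says that $\overline{mfe} = \overline{mf}e$, which is (R3), that $g(fe) = (gf)e$, and that $\overline{1f} = \bar f$. Finally,~\eqref{eq:U} and~\eqref{eq:A} reduce to the category axioms together with $\bar m = m$ and $\overline{\overline{mg}f} = \overline{mgf}$.
\end{proof}

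\begin{Prop}\label{prop:surj}
Every $\V$-category $\A$ is isomorphic to one of the form $\Lambda\C$, by an isomorphism which is the identity on objects and sections.
\end{Prop}
\begin{proof}
By the first equations of~\eqref{eq:U} and~\eqref{eq:A}, each $t_{BC}$ is invertible, with inverse $t_{CB}$. Put $L_A = \O(\A(A,A))$, and relabel the opens of each $\A(A,B)$ along $t_{BA}$. The new transition maps are $t_{CA}t_{BC}t_{AB} = \id$. So we may assume that $\O(\A(A,B)) = L_A$ for all $B$, and that every $t_{BC}$ is an identity. Let $f$ be a section of $\A(A,B)$ and let $m \in L_B$. The second equation of~\eqref{eq:A} now says that $m \circ f \in L_A$ does not depend on the hom-object $\A(B,C)$ in which $m$ is considered. We denote it by $f^\ast m$.

By~\eqref{eq:U} and~\eqref{eq:A}, the sections form a category $\C$ under $\circ$. From (B2) and (B3) we have
\[
(g \cdot m) \circ f = (g \circ f) \cdot f^\ast m\ , \qquad d(g \circ f) = f^\ast(dg)\ , \qquad g \circ (f \cdot e) = (g \circ f) \cdot e\ .
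\]
Define $\iota \colon L_A \to \C(A,A)$ by $\iota(e) = 1_A \cdot e$. Then
\begin{equation}\label{eq:iota}
d(\iota e) = e\ , \qquad f \circ \iota e = f \cdot e\ , \qquad \iota m \circ f = f \cdot f^\ast m\ .
\end{equation}
By the first two of these, $\iota$ is an injective monoid homomorphism. We put $\bar f = \iota(df)$ and verify the restriction axioms. (R1) holds since $f \circ \bar f = f \cdot df = f$, and (R2) since $L_A$ is commutative. For (R3) and (R4) we calculate
\begin{gather*}
\overline{g \circ \bar f} = \iota(d(g \cdot df)) = \iota(dg \cdot df) = \bar g \circ \bar f\ ,\\
\bar g \circ f = f \cdot f^\ast(dg) = f \cdot d(g \circ f) = f \circ \overline{g \circ f}\ .
\end{gather*}
So $\C$ is a restriction category. Each $\bar f$ lies in the image of $\iota$, and conversely $\overline{\iota e} = \iota e$; hence $\iota$ is an isomorphism $L_A \cong \O(A)$. By~\eqref{eq:iota} and the definition of $\bar f$, it combines with the identity on sections to give isomorphisms $\A(A,B) \cong \Lambda\C(A,B)$. These preserve identities, the maps $t_{BC}$, and composition of sections. They preserve the remaining part of the composition because
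\[
\iota(f^\ast m) = \iota(f^\ast(d \iota m)) = \iota(d(\iota m \circ f)) = \overline{\iota m \circ f}\ . \qedhere
\]
\end{proof}

\begin{Thm}\label{thm:main}
The assignment $\C \mapsto \Lambda\C$ extends to a $2$-equivalence from the $2$-category of restriction categories to the $2$-category of categories enriched in the monoidal category $\V$.
\end{Thm}
\begin{proof}
A $\V$-functor $F \colon \Lambda\C \to \Lambda\D$ consists of a function on objects and morphisms $F_{AB} \colon \Lambda\C(A,B) \to \Lambda\D(FA,FB)$ which preserve identities and composition. On the generators $\gen e$, preservation of composition says that $F_{AB}$ and $F_{AC}$ agree on opens, so giving a single map $\varphi_A \colon \O(A) \to \O(FA)$. On the other generators it says that
\begin{equation}\label{eq:functor}
F(gf) = Fg\,Ff \qquad \text{and} \qquad \varphi_A(\overline{mf}) = \overline{\varphi_B(m)\,Ff}\ .
\end{equation}
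Thus $F$ acts on sections as a functor $\C \to \D$. Regarding $e \in \O(A)$ as the section $1_A \cdot e$, we find that $Fe = 1_{FA} \cdot \varphi_A(e) = \varphi_A(e)$. So the functor determines $\varphi$; and it is a restriction functor, since $\overline{Ff} = \varphi_A(\bar f) = F\bar f$. Conversely, given a restriction functor $F$, let $\varphi_A$ be its action on restriction idempotents. Then the $F_{AB}$ are morphisms of $\V$ and~\eqref{eq:functor} holds. We thus have a bijection between restriction functors $\C \to \D$ and $\V$-functors $\Lambda\C \to \Lambda\D$.

The components of a $\V$-natural transformation $F \Rightarrow G$ are morphisms $I \to \Lambda\D(FA,GA)$, that is, total maps $\alpha_A \colon FA \to GA$. The naturality axiom equates the two morphisms $\mu(\alpha_B \otimes F_{AB})\lambda^{-1}$ and $\mu(G_{AB} \otimes \alpha_A)\rho^{-1}$. On sections $f$ and opens $e$ of $\Lambda\C(A,B)$ it reads, respectively,
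\[
\alpha_B\,Ff = Gf\,\alpha_A \qquad \text{and} \qquad Fe = \overline{Ge\,\alpha_A}\ .
\]
The first condition is ordinary naturality. It implies the second, because
\[
\overline{Ge\,\alpha_A} = \overline{\alpha_A\,Fe} = \overline{\overline{\alpha_A}\,Fe} = Fe\ .
\]
So the $\V$-natural transformations are exactly the $2$-cells of $\cat{rCat}$.

All composites and identities of $1$-cells and $2$-cells are computed on sections just as in $\cat{rCat}$. Hence $\Lambda$ is a $2$-functor which is an isomorphism on hom-categories. By Proposition~\ref{prop:surj}, it is a $2$-equivalence.
\end{proof}

\section{Join restriction categories}\label{sec:join}
Fix $\kappa$, either an infinite regular cardinal or the symbol $\infty$. In this section a \emph{family} is one of cardinality less than $\kappa$, possibly empty, and all joins are joins of families. Parallel maps in a restriction category are ordered by $f \leqslant g$ if $f = g \bar f$, and are \emph{compatible} if $f \bar g = g \bar f$. A \emph{$\kappa$-join restriction category} is one in which each pairwise compatible family of parallel maps has a join, and
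\[
\text{(J1) } \textstyle\overline{\bigvee f_i} = \bigvee \overline{f_i}\ , \qquad
\text{(J2) } (\bigvee f_i)g = \bigvee f_i g\ , \qquad
\text{(J3) } h(\bigvee f_i) = \bigvee h f_i\ .
\]
With the join-preserving restriction functors and the total natural transformations, these form a $2$-category $\cat{jrCat}_\kappa$. The case $\kappa = \infty$ is the one treated in~\cite[\S7]{CG}, and $\kappa = \omega$ gives finite joins.

Elements $w,w'$ of the same sort in a supported set are likewise ordered by $w \leqslant w'$ if $w = w' \cdot dw$, and are \emph{compatible} if $w \cdot dw' = w' \cdot dw$. Any family with an upper bound is compatible, and stable maps preserve the order. We call a supported set \emph{complete} if:
\begin{enumerate}[(C1)]
\item every family of opens has a join, and binary meets distribute over these joins;
\item every compatible family of sections has a join, and $d(\bigvee x_i) = \bigvee dx_i$.
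\end{enumerate}
When $\kappa = \infty$, this is a frame together with a sheaf on it. We call a stable map \emph{continuous} if it preserves joins of opens, and write $\V_\kappa$ for the category of complete supported sets and continuous morphisms.

\begin{Lemma}\label{lem:joins}
For complete supported sets, the following hold.
\begin{enumerate}[(i)]
\item If $w_i \leqslant w$ for all $i$ and $dw = \bigvee dw_i$, then $w = \bigvee w_i$.
\item $w \cdot \bigvee e_i = \bigvee (w \cdot e_i)$.
\item Continuous stable maps preserve joins of compatible families of sections. In particular, $(\bigvee w_i) \cdot e = \bigvee(w_i \cdot e)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), the element $\bigvee w_i$ lies below $w$ and has the same support, and so equals $w$. Part (ii) follows from (i) and distributivity. For (iii), we have $f(x_i) \leqslant f(\bigvee x_i)$ and $d(f(\bigvee x_i)) = f(\bigvee dx_i) = \bigvee d(fx_i)$, so that (i) applies. The last claim is the case of the continuous stable map $w \mapsto w \cdot e$.
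\end{proof}

For complete $Y$ and $Z$, let $[Y,Z]_\kappa$ be obtained from $[Y,Z]$ by keeping only the continuous sections. These are closed under the action by (C1).

\begin{Lemma}\label{lem:homcomplete}
$[Y,Z]_\kappa$ is complete.
\end{Lemma}
\begin{proof}
Only (C2) needs proof. Let $(f_i)$ be a compatible family, and write $p_i = f_i(1)$ and $p = \bigvee p_i$. Compatibility says that $f_i(w) \cdot p_j = f_j(w) \cdot p_i$ for all $w$. Hence
\[
f_i(w) \cdot d(f_j w) = f_i(w) \cdot p_i \cdot f_j(dw) = f_i(w) \cdot f_i(dw) \cdot p_j = f_i(w) \cdot p_j\ ,
\]
which is symmetric in $i$ and $j$. So we may define $f(w) = \bigvee_i f_i(w)$. By Lemma~\ref{lem:joins}, we have $f(w) \cdot p_j = \bigvee_i f_j(w) \cdot p_i = f_j(w) \cdot p = f_j(w)$, and therefore
\[
\textstyle f(w) \cdot f(e) = \bigvee_j f(w) \cdot p_j \cdot f_j(e) = \bigvee_j f_j(w) \cdot f_j(e) = f(w \cdot e)\ .
\]
Also $d(fw) = f(dw)$, by (C2) in $Z$. Thus $f$ is stable, and it is continuous because joins commute with joins. It has support $p$, and $f_j = f \cdot p_j \leqslant f$. If $g$ is any upper bound of the $f_j$, then $g(w) \cdot p = \bigvee_j g(w) \cdot p_j = f(w)$, so that $f \leqslant g$.
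\end{proof}

The continuous stable maps $X \st [Y,Z]_\kappa$ are the bimaps $b$ for which $e \mapsto b(e)$ and each $b(\thg,x)$ preserve joins of opens. We call these bimaps \emph{continuous}.

\begin{Prop}\label{prop:joinmon}
$\V_\kappa$ has a monoidal structure whose tensor product classifies continuous total bimaps, and in which $Y \otimes (\thg)$ has the right adjoint $[Y,\thg]_\kappa$.
\end{Prop}
\begin{proof}
The category $\V_\kappa$ has products and equalisers, computed as in $\V$; for equalisers this uses Lemma~\ref{lem:joins}(iii). They are preserved by the functor which sends $Z$ to the set of continuous total bimaps $(Y,X) \st Z$. By~\cite[\S V.6, Theorem~3]{ML}, such a limit-preserving functor is representable once it has a solution set.

Given a continuous total bimap $b$, let $P$ be the set of joins of finite meets of the opens $b(e)$ and $b(m,x)$. Let $Q$ be the set of joins of compatible families of sections of the form $b(y,x) \cdot p$ with $p \in P$. By distributivity and the regularity of $\kappa$, the set $P$ is closed under finite meets and joins. The set $Q$ is closed under the action of $P$ by Lemma~\ref{lem:joins}(iii), and has its supports in $P$ by (C2). It is also closed under compatible joins: such a join is an upper bound for all the constituent sections, which are therefore compatible, and it is their join. So $P$ and $Q$ form a complete subobject of $Z$ through which $b$ factors. Its cardinality is at most $2^{2^\nu}$, for any infinite cardinal $\nu$ bounding the sizes of $X$ and $Y$. This gives a solution set, and we define $Y \otimes X$ to be the representing object.

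The unit $I$ has opens $0 < 1$ and sections $0 < \ast$, of supports $0$ and $1$. For each section $z$ of a complete $Z$ there is a unique continuous stable map $I \st Z$ with $\ast \mapsto z$. Indeed, it must send $1$ to $dz$ and each $0$ to an empty join, and this prescription is stable by Lemma~\ref{lem:joins}. Moreover, each $Z|p$ is complete, with joins computed as in $Z$. Thus Examples~\ref{exs}(ii)--(iv) remain valid for complete supported sets and continuous maps. The proofs of Lemma~\ref{lem:curry} and Proposition~\ref{prop:mon} used nothing besides these facts and the universal property of the tensor product. They therefore apply to $\V_\kappa$, and give the same formulae for $a$, $\lambda$ and $\rho$.
\end{proof}

\begin{Thm}\label{thm:join}
The $2$-category $\cat{jrCat}_\kappa$ is $2$-equivalent to the $2$-category of categories enriched in the monoidal category $\V_\kappa$.
\end{Thm}
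\begin{proof}
The axioms for a $\V_\kappa$-category again reduce to~\eqref{eq:U} and~\eqref{eq:A}. So a $\V_\kappa$-category is a $\V$-category with complete hom-objects and continuous composition bimaps. In the same way, a $\V_\kappa$-functor is a $\V$-functor whose components are continuous, and the two notions of natural transformation coincide. By Lemma~\ref{lem:joins}(iii) and Theorem~\ref{thm:main}, it is enough to show that $\C$ is a $\kappa$-join restriction category if and only if each $\Lambda\C(A,B)$ is complete and each $f^\ast \colon m \mapsto \overline{mf}$ preserves joins.

Suppose that $\C$ is a $\kappa$-join restriction category. The set $\O(A)$ consists of the maps below $1_A$, and so is closed under joins in $\C(A,A)$. Then (C1) follows from (J2), and (C2) from (J1). Also $f^\ast(\bigvee m_i) = \overline{\bigvee m_i f} = \bigvee f^\ast m_i$ by (J2) and (J1).

Conversely, suppose that the two conditions hold. By Lemma~\ref{lem:joins}(i), a join in $\O(A)$ is also a join in $\C(A,A)$, so that (C2) gives the existence of compatible joins and (J1). Precomposition with a map is a continuous stable map between hom-objects, so that Lemma~\ref{lem:joins}(iii) gives (J2). Finally, if $f = \bigvee f_i$, then $hf = hf(\bigvee \overline{f_i}) = \bigvee hf\overline{f_i} = \bigvee hf_i$ by Lemma~\ref{lem:joins}(ii), which is (J3).
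\end{proof}

\section{Constraints on the base}\label{sec:opt}
We now ask what can be said about an arbitrary base. We allow it to be a \emph{virtual double category} $\WW$, as in~\cite{Leinster} and~\cite[\S2]{FL}. This has a category of objects and vertical arrows, together with horizontal arrows and cells. A cell has a path of $n \geqslant 0$ horizontal arrows as its top, one horizontal arrow as its bottom, and vertical arrows as its two sides.

A $\WW$-category $\A$ has a set of objects $a$, each with an \emph{extent} $\abs a \in \WW$; horizontal arrows $\A(a,b)$ from $\abs a$ to $\abs b$; and nullary identity cells $j$ and binary composition cells $\mu$, all with identity sides. A $\WW$-functor $F \colon \A \to \D$ has a function on objects, vertical arrows $F_a \colon \abs a \to \abs{Fa}$, and unary cells $F_{ab}$ from $\A(a,b)$ to $\D(Fa,Fb)$ with sides $F_a$ and $F_b$. A $\WW$-natural transformation $\alpha \colon F \Rightarrow G$ has nullary cells $\alpha_a$ with bottom $\D(Fa,Ga)$ and sides $F_a$ and $G_a$. The axioms are the usual ones. Monoidal categories, bicategories and the weak double categories of~\cite[\S5]{CG} are special cases, with their usual $2$-categories $\WW\Cat$.

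We do not assume that a $2$-equivalence with $\WW\Cat$ respects any further structure, and so we begin by showing that it must respect objects. The lemma also covers the $2$-category $\cat{rrCat}$, which is recalled in Section~\ref{sec:range}.

\begin{Lemma}\label{lem:objects}
Let $\cat K$ be $\cat{rCat}$, $\cat{jrCat}_\kappa$ or $\cat{rrCat}$, and let $\Phi \colon \cat K \to \WW\Cat$ be a $2$-equivalence. There is a bijection $\ob \C \cong \ob \Phi\C$, natural in $\C$. Up to isomorphism over $\Phi\C$, the $2$-functor $\Phi$ sends each full subcategory of $\C$ to the full subcategory of $\Phi\C$ on the corresponding objects.
\end{Lemma}
\begin{proof}
For a set $S$, let $S_\ch$ be the category with object set $S$ and one arrow between any two objects. It is an object of $\cat K$ in a unique way, and the morphisms $\C \to S_\ch$ are just the functions $\ob \C \to S$. In particular $\cat 1 = 1_\ch$ is $2$-terminal, and hence so is $\T = \Phi\cat 1$.

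Products in $\cat K$ are computed as in $\cat{Cat}$. If $\C$ is subterminal, then the projections $\C \times \C \rightrightarrows \C$ agree, so that $\C$ is empty or terminal. Every subterminal $\WW$-category is therefore initial or terminal, and the initial one is empty. Now $\T$ is non-empty, because $\cat 1$ is not initial. Its full subcategory on any one object is subterminal and non-empty, and so isomorphic to $\T$. Thus $\T$ has exactly one object.

Let $\T_S$ be the $\WW$-category with object set $S$ whose extents, homs and structure cells are all those of $\T$. Since $\T$ is $2$-terminal, the $\WW$-functors $\A \to \T_S$ are just the functions $\ob \A \to S$, and there is exactly one $2$-cell between any two of them. So for non-empty $S$, the $\WW$-category $\T_S$ is equivalent to $\T$. It is therefore isomorphic to the image of an object equivalent to $\cat 1$, that is, to some $\Phi(S'_\ch)$. Counting morphisms out of $\T$ identifies $S'$ with $S$. We thus have isomorphisms $\T_S \cong \Phi(S_\ch)$ compatible with the morphisms out of $\T$, and trivially so when $S$ is empty. They are natural in $S$, because a morphism $\T_S \to \T_{S'}$ is determined by its composites with the morphisms out of $\T$. Hence
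\[
\cat{Set}(\ob \C, S) \cong \cat K(\C, S_\ch) \cong \WW\Cat(\Phi\C,\T_S) \cong \cat{Set}(\ob \Phi\C, S)
\]
naturally in $\C$ and $S$, and the Yoneda lemma gives the first claim. The second follows, since in both $2$-categories the inclusion of a full subcategory is universal among the morphisms whose object functions land in the given subset.
\end{proof}

\begin{Thm}\label{thm:opt}
Let $\cat K$ be $\cat{rCat}$ or $\cat{jrCat}_\kappa$, and let $\W$ be a bicategory such that $\W\Cat$ is $2$-equivalent to $\cat K$. Then $\W$ has exactly one object, and so is a monoidal category $\U$. Moreover:
\begin{enumerate}[(i)]
\item $\U$ is not monoidally equivalent to its reverse, and so admits no braiding;
\item some functor $(\thg) \otimes X \colon \U \to \U$ has no right adjoint;
\item if $\U$ has an initial object, then some $(\thg) \otimes X$ fails to preserve it.
\end{enumerate}
\end{Thm}
\begin{proof}
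Let $\Phi \colon \cat K \to \W\Cat$ be a $2$-equivalence. Each object of $\W$ is the extent of a one-object $\W$-category whose hom is an identity $1$-cell. This maps to $\Phi\cat 1$, which has one object by Lemma~\ref{lem:objects}. As $\W$-functors preserve extents, $\W$ has exactly one object.

Let $\J$ and $\E$ be the one-object members of $\cat K$ whose arrows are all restriction idempotents, and form the chains $\{1\}$ and $\{e < 1\}$ respectively. In the join case, take instead $\{0 < 1\}$ and $\{0 < e < 1\}$. The inclusion $u \colon \J \to \E$ is not invertible, but has a retraction sending $e$ to $1$. The category $\cat K(\J,\D)$ is the category of total maps of $\D$. An object of $\cat K(\E,\D)$ is a pair $(A,p)$ with $p \in \O(A)$, and an arrow $(A,p) \to (B,q)$ is a total $\alpha \colon A \to B$ with $\alpha p = q \alpha$. This equation is equivalent to $p = \overline{q\alpha}$, as we see by taking restrictions in one direction and using (R4) in the other. Therefore
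\begin{equation}\label{eq:fib}
\cat K(u,\D) \text{ is a discrete fibration for every $\D$.}
\end{equation}
Both $\Phi\J$ and the unit $\U$-category $\I$ represent the functor $\ob$, and so they are isomorphic. Also $\Phi\E$ has one object, and so is a monoid $M$ in $\U$. We may identify $\Phi u$ with its unit $j \colon I \to M$, which is thus not invertible.

For (i), suppose that $\U$ is monoidally equivalent to its reverse. Taking opposite categories then gives a $2$-equivalence $(\U\Cat)^\co \to \U\Cat$ which preserves sets of objects. It transports to a $2$-equivalence $\cat K^\co \to \cat K$ with the same property, which must fix $\J$ up to isomorphism. The image of $u$ is a non-invertible split monomorphism $u' \colon \J \to \E'$, where $\E'$ has one object and, by~\eqref{eq:fib}, each $\cat K(u',\D)$ is a discrete \emph{op}fibration. Identify the arrows of $\J$ with their images in $\E'$. Let $\D \in \cat K$ have objects $A$ and $B$, with
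\[
\D(A,A) = \D(A,B) = \E'\ , \qquad \D(B,B) = \J\ ,
\]
and with $\D(B,A)$ empty, or equal to $\{0\}$ in the join case. All operations are those of $\E'$. Let $F \colon \E' \to \D$ be the inclusion at $A$, and let $\alpha \colon A \to B$ be the total map given by $1 \in \E'$. Lifting $\alpha$ gives a functor $G \colon \E' \to \D$ landing at $B$ with $Gf\,\alpha = \alpha\,Ff$ for all $f$. This says that $f = Gf \in \J$. So $u'$ is bijective on arrows and hence invertible, a contradiction.

For (ii) and (iii), we claim that there is no $\U$-category $\D$ with the following data: objects $A,B$ such that $\D(A,A)$ is the trivial monoid $I$ and $\D(A,B) = M$; and a monoid map $G \colon M \to \D(B,B)$ through which $M$ acts on $\D(A,B)$ by its own multiplication. Given such data, $j$ is an arrow $A \to B$ of the underlying category of $\D$. By~\eqref{eq:fib} it lifts to a $\U$-natural transformation $F \Rightarrow G$, where $F$ is a monoid map $M \to \D(A,A) = I$. Then $Fj = 1_I$, while naturality says that $jF = 1_M$. So $j$ is invertible, and this contradiction proves the claim.

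If $(\thg) \otimes M$ had a right adjoint, then for $X,Y \in \{I,M\}$ the functor $\U(\thg \otimes X, Y)$ would be representable. The representing objects would be the homs of a $\U$-category $\D$, with composition induced by evaluation. Taking $A = I$ and $B = M$, and taking $G$ to be the transpose of the multiplication, would contradict the claim. This proves (ii).

Finally, suppose that $0$ is initial and that every $0 \otimes X$ is initial. Put
\[
\D(A,A) = I\ , \qquad \D(A,B) = \D(B,B) = M\ , \qquad \D(B,A) = 0\ .
\]
Each hom has a canonical map to $M$, namely $j$, the identity, or the unique map. We define each composition into $\D(A,B)$ or $\D(B,B)$ by applying the canonical maps and multiplying. Every other composition is either the isomorphism $I \otimes I \cong I$ or has initial domain. The identities are $1_I$ and $j$. The canonical maps preserve all compositions and identities, so those axioms whose codomain is $\D(A,B)$ or $\D(B,B)$ follow from the monoid axioms for $M$. The remaining axioms either involve only $\D(A,A)$ or have initial domain. So $\D$ is a $\U$-category, and $G = 1_M$ contradicts the claim. This proves (iii).
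\end{proof}

\section{Range restriction categories}\label{sec:range}
A \emph{range restriction category}~\cite{CGH} is a restriction category in which each $f \colon A \to B$ also has a restriction idempotent $\hat f \in \O(B)$, such that
\[
\hat f f = f\ , \qquad \widehat{\bar g f} = \bar g \hat f\ , \qquad \widehat{g \hat f} = \widehat{gf}\ .
\]
Following~\cite[\S8]{CG}, we write $\cat{rrCat}$ for the $2$-category of these, with the restriction functors that preserve $\widehat{(\thg)}$ and with the total natural transformations. Any category is an example when we put $\bar f = 1$ and $\hat f = 1$. So are sets and partial functions, with $\hat f$ the partial identity on the image of $f$.

We will show that $\cat{rrCat}$ lacks a property shared by all $2$-categories of enriched categories. The proof of that property is the standard calculation with split equalisers, as used in Beck's monadicity theorem~\cite[\S VI.7]{ML}. Recall that a \emph{split equaliser} of $\gamma,\delta \colon G \rightrightarrows G'$ is given by maps $\alpha \colon F \to G$, $\sigma \colon G \to F$ and $\tau \colon G' \to G$ with
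\[
\gamma\alpha = \delta\alpha\ , \qquad \sigma\alpha = 1\ , \qquad \tau\gamma = 1\ , \qquad \tau\delta = \alpha\sigma\ .
\]
We write $\A_a$ for the full subcategory of a $\WW$-category $\A$ on the object $a$.

\begin{Lemma}\label{lem:split}
Let $\WW$ be a virtual double category, and let $\gamma,\delta \colon G \Rightarrow G'$ be $2$-cells between $\WW$-functors $\A \to \D$. Suppose that, for each $a$, their restrictions to $\A_a$ have a split equaliser $(F^a,\alpha_a,\sigma_a,\tau_a)$ in $\WW\Cat(\A_a,\D)$. Then there is a $\WW$-functor $F \colon \A \to \D$ whose restriction to each $\A_a$ is $F^a$.
\end{Lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be cells with bottoms $\D(x,y)$ and $\D(y,z)$, such that the right side of $\varphi$ is the left side of $\psi$. We write $\psi \cdot \varphi$ for the result of composing this pair with the composition cell of $\D$. This product is associative. Its units, written $1$, are the identity cells of $\D$ precomposed with vertical arrows. In this notation the axioms for $G$ and $\gamma$ are
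\[
G_{ac}\mu = G_{bc} \cdot G_{ab}\ , \qquad G_{aa}j = 1\ , \qquad \gamma_b \cdot G_{ab} = G'_{ab} \cdot \gamma_a\ ,
\]
and vertical composition of $2$-cells is the product of their components.

We take the object $Fa$ and the vertical arrow $F_a$ from $F^a$, and define $F_{ab} = \sigma_b \cdot G_{ab} \cdot \alpha_a$. Then
\begin{align*}
\alpha_b \cdot F_{ab} &= \tau_b \cdot \delta_b \cdot G_{ab} \cdot \alpha_a = \tau_b \cdot G'_{ab} \cdot \delta_a \cdot \alpha_a\\
&= \tau_b \cdot G'_{ab} \cdot \gamma_a \cdot \alpha_a = \tau_b \cdot \gamma_b \cdot G_{ab} \cdot \alpha_a = G_{ab} \cdot \alpha_a\ .
\end{align*}
It follows that
\[
F_{bc} \cdot F_{ab} = \sigma_c \cdot G_{bc} \cdot G_{ab} \cdot \alpha_a = \sigma_c \cdot (G_{ac}\mu) \cdot \alpha_a = F_{ac}\mu\ .
\]
Also $F_{aa}j = \sigma_a \cdot \alpha_a = 1$, and so $F$ is a $\WW$-functor. Finally, naturality of $\alpha_a$ on $\A_a$ gives $F_{aa} = \sigma_a \cdot \alpha_a \cdot F^a_{aa} = F^a_{aa}$.
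\end{proof}

\begin{Thm}\label{thm:range}
There is no virtual double category $\WW$ for which $\cat{rrCat}$ is $2$-equivalent to $\WW\Cat$. In particular, there is no such weak double category, bicategory or monoidal category.
\end{Thm}
\begin{proof}
Let $\cat 2$ be the category with one non-identity arrow $s \to t$, with all restrictions and ranges identities. Let $\D$ be the range restriction category of subsets of $\{0,1,2\}$ and partial functions. The category $\cat{rrCat}(\cat 1,\D)$ consists of these subsets and total functions. An object of $\cat{rrCat}(\cat 2,\D)$ is a \emph{surjective} total function, and an arrow is a commutative square of total functions.

Let $G$ be the identity on $\{0,1\}$, and let $G' \colon \{0,1,2\} \to \{0,1\}$ send $0$ to $0$ and both $1$ and $2$ to $1$. Define $\gamma,\delta \colon G \Rightarrow G'$ by taking $\gamma_t$ and $\delta_t$ to be identities, and
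\[
\gamma_s(0) = \delta_s(0) = 0\ , \qquad \gamma_s(1) = 1\ , \qquad \delta_s(1) = 2\ .
\]
At $t$, this pair has the split equaliser $\{0,1\}$, with all maps identities. At $s$, it has the split equaliser $\{0\}$, where $\alpha_s$ is the inclusion, $\sigma_s$ is the unique map, and $\tau_s$ fixes $0$ and $1$ and sends $2$ to $0$.

Suppose that $\Phi \colon \cat{rrCat} \to \WW\Cat$ is a $2$-equivalence. By Lemma~\ref{lem:objects}, $\Phi\cat 2$ has two objects, and the inclusions of the full subcategories on them are, up to isomorphism, the images of $s,t \colon \cat 1 \to \cat 2$. So Lemma~\ref{lem:split} applies to $\Phi\gamma$ and $\Phi\delta$. As $\Phi$ is an isomorphism on hom-categories, we obtain a morphism $F \colon \cat 2 \to \D$ of $\cat{rrCat}$ with $Fs = \{0\}$ and $Ft = \{0,1\}$. This is a surjection $\{0\} \to \{0,1\}$, which is impossible.
\end{proof}

\begin{Rk}
Theorem~8.6 of~\cite{CG} asserts that $\cat{rrCat}$ is $2$-equivalent to the $2$-category of categories enriched in a sub-double category $\cat r\mathbb R$ of $\mathbb R$, and so conflicts with Theorem~\ref{thm:range}. The discrepancy lies in the $2$-cells. Every cell of $\cat r\mathbb R$ must satisfy a Beck--Chevalley condition, and this includes the cells which are the components of an enriched natural transformation $\alpha \colon F \Rightarrow G$. For these the condition reads $\widehat{\alpha_A\,Fe} = Ge$ for all $e \in \O(A)$, and taking $e = 1$ gives $\widehat{\alpha_A} = 1$. So a total natural transformation can arise only if its components have full range. By Theorem~\ref{thm:range}, no other choice of base recovers all the total transformations. We have not determined whether range restriction categories with the smaller class of $2$-cells admit a monoidal base.
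\end{Rk}

\begin{thebibliography}{99}

\bibitem{CG}
{\sc Cockett, R., and Garner, R.}
Restriction categories as enriched categories.
arXiv:1211.6170 (2012).

\bibitem{CGH}
{\sc Cockett, J.~R.~B., Guo, X., and Hofstra, P.}
Range categories I: General theory.
{\em Theory Appl. Categ. 26} (2012), 412--452.

\bibitem{CL}
{\sc Cockett, J.~R.~B., and Lack, S.}
Restriction categories I: Categories of partial maps.
{\em Theoret. Comput. Sci. 270} (2002), 223--259.

\bibitem{FS}
{\sc Fourman, M.~P., and Scott, D.~S.}
Sheaves and logic.
In {\em Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, pp.~302--401.

\bibitem{FL}
{\sc Fujii, S., and Lack, S.}
The familial nature of enrichment over virtual double categories.
arXiv:2507.05529 (2025).

\bibitem{Fuller}
{\sc Fuller, B.}
Semidirect products of monoidal categories.
arXiv:1510.08717 (2015).

\bibitem{Garner}
{\sc Garner, R.}
Cartesian closed varieties II: links to algebra and self-similarity.
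arXiv:2302.04403 (2023).

\bibitem{GL}
{\sc Garner, R., and Lemay, J.-S.~P.}
Cartesian differential categories as skew enriched categories.
arXiv:2002.02554 (2020).

\bibitem{Kelly}
{\sc Kelly, G.~M.}
{\em Basic Concepts of Enriched Category Theory}.
London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{LL}
{\sc Lanfranchi, M., and Lemay, J.-S.~P.}
Local categories: a new framework for partiality.
arXiv:2512.03371 (2025).

\bibitem{Lawson}
{\sc Lawson, M.~V.}
Finitary Cartesian closed varieties and semigroup actions.
arXiv:2602.19904 (2026).

\bibitem{Leinster}
{\sc Leinster, T.}
Generalized enrichment of categories.
{\em J. Pure Appl. Algebra 168} (2002), 391--406.

\bibitem{ML}
{\sc Mac~Lane, S.}
{\em Categories for the Working Mathematician}, second ed.
Graduate Texts in Mathematics 5, Springer, 1998.

\bibitem{Tesolin}
{\sc Tesolin, F.}
A generalisation of the Munn semigroup.
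arXiv:2512.08835 (2025).

\end{thebibliography}

\end{document}
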